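\documentclass{article}
\usepackage{geometry,amsmath,amsthm,amssymb,tikz}
\usepackage{hyperref}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\coarm}{coarm}
\DeclareMathOperator{\coleg}{coleg}
\newcommand{\Ht}{\widetilde H}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\title{A Linear Recurrence for the Delta Conjecture at $q=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Romero's elementary basis expansion of
$\Delta_{e_k}e_n$ at $q=1$, and of the Delta Conjecture at $q=1$. Both come
from one linear recurrence. Iterating it gives Romero's expansion, and
iterating it after a rescaling gives the sum over Dyck paths.
\end{abstract}

\section{Introduction}

The formulas in this paper have their origin in the work of Garsia and Haiman
\cite{GH} on Diagonal Harmonics. They conjectured that its Frobenius
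characteristic is the symmetric function now written $\nabla e_n$, and they
used $q$-Lagrange inversion to show that at $q=1$ this function enumerates
Dyck paths by area and by the lengths of their vertical segments. A formula
with both parameters was proposed in the Shuffle Conjecture \cite{HHLRU} and
proved by Carlsson and Mellit \cite{CM}. Haglund, Remmel and Wilson \cite{HRW}
extended it to the Delta Conjecture, which describes $\Delta_{e_k}e_n$ for
every $k$. The case $k=n$ is $\nabla e_n$.

Romero \cite{Romero} proved the Delta Conjecture at $q=1$. His proof applies a
reciprocity identity of Haglund \cite{Haglund}, evaluates the forgotten
symmetric functions at $1-t$, and interprets the result as a signed sum over
sequences of labeled partitions. An involution cancels the signs, and a
bijection matches its fixed points with decorated Dyck paths. The involution
method was taken further by Hicks and Romero \cite{HR} and by Iraci and Romero
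\cite{IR}. With both parameters present, the rise version of the conjecture
has since been proved in \cite{DM} and \cite{BHMPS}, and the valley version in
the recent preprint \cite{BGLQZ}. These proofs use the Dyck path algebra or
the elliptic Hall algebra. Specializations of the related Theta operators are
studied in \cite{DIIP} and \cite{HT}.

We now state the two identities to be proved. Call a sequence
$$
s=((a_1,b_1),\dots,(a_m,b_m)),\qquad m\geq 1,
$$
of pairs of nonnegative integers a \emph{chain} of length $m$ if
$$
a_1=0\qquad\text{and}\qquad a_{i+1}<a_i+b_i\quad(1\leq i<m).
$$
Put $\rho(s)=a_1+\cdots+a_m$. Let $M_k^\lambda$ consist of the chains of
length $k+1$ whose nonzero $b_i$ rearrange to the partition $\lambda$.
Romero's expansion is
\begin{equation}\label{eq:chains}
\Delta_{e_k}e_n\Big|_{q=1}
=\sum_{\lambda\vdash n}e_\lambda\sum_{s\in M_k^\lambda}t^{\rho(s)}.
\end{equation}

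Write $D_n$ for the set of Dyck paths of size $n$: the paths from $(0,0)$ to
$(n,n)$ with unit North and East steps that never go below $y=x$. For
$D\in D_n$, let the $i^{\text{th}}$ North step begin on the line
$y=x+\alpha_i$, and put $\area(D)=\alpha_1+\cdots+\alpha_n$. Row $i\geq2$ is a
\emph{rise} if $\alpha_i=\alpha_{i-1}+1$. The lengths of the maximal vertical
segments of $D$ form a partition $\lambda(D)$. The Delta Conjecture at $q=1$ is
\begin{equation}\label{eq:delta}
\Delta_{e_k}e_n\Big|_{q=1}
=\sum_{D\in D_n}t^{\area(D)}H_{n-k}(D)\,e_{\lambda(D)},
\end{equation}
where $H_{n-k}(D)$ is the coefficient of $w^{n-k}$ in
$(1+w)\prod_{i\text{ a rise}}(1+w/t^{\alpha_i})$. This is the rise version.
The valley version agrees with it at $q=1$ by \cite[Section 3.2]{HRW}.

We obtain \eqref{eq:chains} and \eqref{eq:delta}, independently of each other,
by iterating the recurrence \eqref{eq:rec} below. This replaces the
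reciprocity identity, the forgotten basis, the involution and the bijection.
The only fact we need about Macdonald polynomials is their classical value at
$q=1$, which is also the starting point of \cite{Romero}.

Several ingredients are borrowed. The multiplicativity of $\nabla$ at $q=1$
goes back to the computation in \cite{GH}, and was used by Lenart
\cite{Lenart} and by Loehr and Warrington \cite{LW}. Section 2 is the same
standard observation for Delta operators. Writing an area generating function
as a quotient of series that obey a linear $q$-difference equation is familiar
from the $q$-Lagrange inversion of Garsia \cite{Garsia} and Gessel
\cite{Gessel}, and from lattice path enumeration \cite{BIP,HPS}. The chains,
and the description of a vertical segment by a pair $(a,b)$, are taken from
\cite{Romero}. What we add is that a single recurrence, read in two
normalizations, produces both formulas.

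Section 2 specializes the operators, and Section 3 derives the recurrence.
We prove \eqref{eq:chains} in Section 4 and \eqref{eq:delta} in Section 5, and
we close with two consequences.

\section{Definitions and the Specialization}

We use plethystic notation, and write $[r]_t=1+t+\cdots+t^{r-1}$. Set
$$
g_n=e_n\left[\frac{X}{t-1}\right],\qquad g_\mu=g_{\mu_1}g_{\mu_2}\cdots.
$$
The substitution $X\mapsto X/(t-1)$ multiplies each power sum by a nonzero
scalar, so the $g_\mu$ form a basis of the symmetric functions over
$\mathbb Q(t)$. Since $tX/(t-1)=X+X/(t-1)$, the addition formula for $e_n$
gives
\begin{equation}\label{eq:add}
t^ng_n=\sum_{b=0}^n e_b\,g_{n-b}.
\end{equation}

Let $J_\mu$ be Macdonald's integral form and let $n(\mu)=\sum_i(i-1)\mu_i$.
The modified Macdonald polynomials and the Delta operators \cite{BGHT} are
defined by
$$
\Ht_\mu[X;q,t]=t^{n(\mu)}J_\mu\left[\frac{X}{1-1/t};q,1/t\right],
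\qquad
\Delta_f\Ht_\mu=f[B_\mu(q,t)]\,\Ht_\mu,
$$
where $B_\mu(q,t)=\sum_{c\in\mu}q^{\coarm(c)}t^{\coleg(c)}$. By
\cite[VI.8, p.~364]{Macdonald}, with $\mu'$ the conjugate of $\mu$,
$$
J_{\mu'}[X;1,t]=\prod_i(1-t)(1-t^2)\cdots(1-t^{\mu_i})\,e_{\mu_i}[X].
$$
As $X/(1-1/t)=tX/(t-1)$, it follows that $\Ht_{\mu'}[X;1,t]$ is a nonzero
scalar multiple of $g_\mu$.

In each degree, the matrix expressing the $\Ht_\mu$ in the elementary basis is
therefore regular and invertible at $q=1$. So we may set $q=1$ in the
diagonalization of $\Delta_f$, for any $f$ with rational coefficients. The
columns of $\mu'$ have lengths $\mu_i$, so $B_{\mu'}(1,t)=\sum_i[\mu_i]_t$,
and the specialized operator is given by
\begin{equation}\label{eq:eigen}
\Delta_f\big|_{q=1}\;g_\mu=f\Big[\sum_i[\mu_i]_t\Big]\,g_\mu.
\end{equation}

We treat all values of $k$ together by setting
$$
\Phi=\sum_{k\geq0}u^k\,\Delta_{e_k}\big|_{q=1},
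\qquad
\pi_n=(1+u)(1+ut)\cdots(1+ut^{n-1}),\qquad \pi_0=1.
$$
Since $\sum_k u^ke_k=\prod_j(1+ux_j)$, equation \eqref{eq:eigen} says that
$\Phi(g_\mu)=\prod_i\pi_{\mu_i}g_{\mu_i}$. In other words, \emph{$\Phi$ is the
homomorphism of $\mathbb Q(t)$-algebras that sends $g_n$ to $\pi_ng_n$.}

\section{The recurrence}

By a \emph{series} we mean a formal sum $\sum_{n,k\geq0}u^kf_{n,k}$, where
$f_{n,k}$ is a symmetric function over $\mathbb Q(t)$, homogeneous of degree
$n$. A series is invertible whenever $f_{0,0}\neq0$. For $a\geq0$, define
$$
F_a=\sum_{n\geq0}\pi_{a+n}\,g_n.
$$
Both $F_a$ and $\pi_a$ have constant term $1$, so they are invertible.

\begin{proposition}\label{prop:rec}
We have
\begin{align}
\sum_{n\geq0}\Phi(e_n)&=\sum_{b\geq0}e_b\,\frac{F_b}{F_0},\label{eq:start}\\
F_{a+1}&=F_a+ut^a\sum_{b\geq0}e_b\,F_{a+b}\qquad(a\geq0).\label{eq:rec}
\end{align}
\end{proposition}

\begin{proof}
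Multiplying \eqref{eq:add} by $\pi_{a+n}$ and summing over $n$ gives
\begin{equation}\label{eq:key}
\sum_{n\geq0}t^n\pi_{a+n}\,g_n=\sum_{b\geq0}e_b\,F_{a+b}.
\end{equation}
Applying the homomorphism $\Phi$ to \eqref{eq:add} and summing over $n$ gives
$$
\sum_{n\geq0}t^n\pi_n\,g_n=F_0\sum_{b\geq0}\Phi(e_b).
$$
Comparing this with the case $a=0$ of \eqref{eq:key} proves \eqref{eq:start}.
Next, $\pi_{a+n+1}-\pi_{a+n}=ut^{a+n}\pi_{a+n}$, so $F_{a+1}-F_a$ is $ut^a$
times the left side of \eqref{eq:key}. This proves \eqref{eq:rec}.
\end{proof}

\section{The iteration}

Chains appear whenever a recurrence of this shape is substituted into itself.

\begin{proposition}\label{prop:iterate}
For $a,b\geq0$, let $v(a,b)$ be a series that is divisible by $u$ and
homogeneous of degree $b$ in $X$. Suppose that $Y_0,Y_1,\dots$ are series with
$$
Y_{a+1}=Y_a+\sum_{b\geq0}v(a,b)\,Y_{a+b}\qquad(a\geq0).
$$
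Then, for every $c\geq0$,
$$
Y_c=Y_0\sum_{s}\ \prod_{i\geq2}v(a_i,b_i),
$$
where $s$ runs over the chains, of any length, with $b_1=c$.
\end{proposition}

\begin{proof}
There are finitely many chains with a given length and a given value of
$\sum_i b_i$, so all sums below are well defined. Adding the recurrences for
$0\leq a<j$ gives
\begin{equation}\label{eq:step}
Y_j=Y_0+\sum_{0\leq a<j}\ \sum_{b\geq0}v(a,b)\,Y_{a+b}\qquad(j\geq0).
\end{equation}
We claim that for every $N\geq1$, with $s$ running over chains with $b_1=c$,
$$
Y_c=Y_0\sum_{s\text{ of length}<N}\ \prod_{i\geq2}v(a_i,b_i)
\;+\sum_{s\text{ of length }N}Y_{a_N+b_N}\prod_{i\geq2}v(a_i,b_i).
$$
For $N=1$ this reads $Y_c=Y_c$. To pass from $N$ to $N+1$, expand
$Y_{a_N+b_N}$ by \eqref{eq:step}. The term $Y_0$ moves $s$ into the first sum.
The other terms append to $s$ a pair $(a,b)$ with $a<a_N+b_N$, which is
exactly the condition for the result to be a chain. This proves the claim.
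The second sum is divisible by $u^{N-1}$, so the proposition follows on
letting $N\to\infty$.
\end{proof}

By \eqref{eq:rec}, we may take $Y_a=F_a$ and $v(a,b)=ut^ae_b$. Substituting
the resulting formula for $F_c/F_0$ into \eqref{eq:start}, we find
$$
\sum_{n\geq0}\Phi(e_n)=\sum_{\text{chains }s}e_{b_1}\prod_{i\geq2}ut^{a_i}e_{b_i}.
$$
A chain of length $k+1$ contributes
$u^kt^{\rho(s)}e_{b_1}\cdots e_{b_{k+1}}$. Taking the coefficient of $u^k$ in
degree $n$, we have proved \eqref{eq:chains}:

\begin{theorem}[Romero]\label{thm:chains}
For all $n\geq1$ and $k\geq0$,
$$
\Delta_{e_k}e_n\Big|_{q=1}
=\sum_{\lambda\vdash n}e_\lambda\sum_{s\in M_k^\lambda}t^{\rho(s)}.
$$
\end{theorem}

For example, when $n=2$ and $k=1$ the chains are $((0,2),(0,0))$,
$((0,2),(1,0))$ and $((0,1),(0,1))$. They give
$\Delta_{e_1}e_2|_{q=1}=(1+t)e_2+e_1^2$.

\section{The Dyck paths}

To get Dyck paths, we remove the term $b=0$ from the sum in \eqref{eq:rec}
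before iterating.

\begin{theorem}[Romero]\label{thm:delta}
For all $n\geq1$ and $0\leq k\leq n$,
$$
\Delta_{e_k}e_n\Big|_{q=1}
=\sum_{D\in D_n}t^{\area(D)}H_{n-k}(D)\,e_{\lambda(D)}.
$$
\end{theorem}

\begin{proof}
Write \eqref{eq:rec} as
$$
F_{a+1}=(1+ut^a)F_a+ut^a\sum_{b\geq1}e_b\,F_{a+b},
$$
and divide by $\pi_{a+1}=(1+ut^a)\pi_a$. This shows that $Y_a=F_a/\pi_a$
satisfies the hypothesis of Proposition \ref{prop:iterate}, with $v(a,0)=0$ and
$$
v(a,b)=ut^a\,\frac{\pi_{a+b}}{\pi_{a+1}}\,e_b
=ut^a(1+ut^{a+1})\cdots(1+ut^{a+b-1})\,e_b\qquad(b\geq1).
$$
Since $F_b/F_0=\pi_bY_b/Y_0$, equation \eqref{eq:start} now gives
\begin{equation}\label{eq:paths}
\Phi(e_n)=\sum_s\pi_{b_1}e_{b_1}\prod_{i\geq2}v(a_i,b_i),
\end{equation}
summed over the chains whose $b_i$ are all positive and add up to $n$.

Such a chain is just the list of vertical segments of a path $D\in D_n$. The
$i^{\text{th}}$ segment begins on the line $y=x+a_i$ and has length $b_i$, and
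the inequality $a_{i+1}<a_i+b_i$ says that at least one East step separates it
from the next. The values of $\alpha$ along this segment are
$a_i,a_i+1,\dots,a_i+b_i-1$, and its rises are all its rows except the lowest.
So the term of \eqref{eq:paths} indexed by $D$ is $e_{\lambda(D)}$ times the
following product, which has one factor for each row:
$$
W_D(u)=(1+u)\prod_{j\text{ a rise}}(1+ut^{\alpha_j})
\prod_{\substack{j\geq2\\ j\text{ not a rise}}}ut^{\alpha_j}.
$$
Finally,
$$
w^nW_D(1/w)=t^{\area(D)}(1+w)\prod_{j\text{ a rise}}\left(1+\frac{w}{t^{\alpha_j}}\right),
$$
so the coefficient of $u^k$ in $W_D(u)$ is $t^{\area(D)}H_{n-k}(D)$.
\end{proof}

For example, the chain $((0,2),(1,3),(1,1))$ is the path
\begin{center}
\begin{tikzpicture}[scale=.6]
\draw[help lines] (0,0) grid (6,6);
\draw[dashed] (0,0)--(6,6);
\draw[line width=2pt] (0,0)--(0,2)--(1,2)--(1,5)--(4,5)--(4,6)--(6,6);
\node[right] at (6.3,.5) {\small $1+u$};
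\node[right] at (6.3,1.5) {\small $1+ut$};
\node[right] at (6.3,2.5) {\small $ut$};
\node[right] at (6.3,3.5) {\small $1+ut^2$};
\node[right] at (6.3,4.5) {\small $1+ut^3$};
\node[right] at (6.3,5.5) {\small $ut$};
\end{tikzpicture}
\end{center}
and its term in \eqref{eq:paths} is $e_2e_3e_1$ times the product of the
factors written beside the rows.

Comparing coefficients of $e_\lambda$ in the two theorems also gives the
identity that is proved bijectively in \cite{Romero}:
$$
\sum_{s\in M_k^\lambda}t^{\rho(s)}
=\sum_{\substack{D\in D_n\\ \lambda(D)=\lambda}}t^{\area(D)}H_{n-k}(D).
$$

\section{Further Remarks}

In this section, $s$ runs over the chains of length $k+1$ with
$b_1+\cdots+b_{k+1}=n$.

\subsection{Inner products}

For a symmetric function $f$, the Hall inner product
$\langle h_{b_1}\cdots h_{b_{k+1}},f\rangle$ is the coefficient of
$x_1^{b_1}\cdots x_{k+1}^{b_{k+1}}$ in $f$. Applying $\omega$ to Theorem
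\ref{thm:chains} therefore gives the general formula of
\cite[Theorem 3]{Romero}:
$$
\Big\langle\,\omega\big(\Delta_{e_k}e_n\big|_{q=1}\big),\,f\Big\rangle
=\sum_s t^{\rho(s)}\cdot f\Big|_{x_1^{b_1}\cdots x_{k+1}^{b_{k+1}}}.
$$
The Hilbert series and the Schur expansion are the cases $f=p_1^n$ and
$f=s_\lambda$.

\subsection{Other Delta operators}

The same argument applies to $\Delta_{m_\gamma}$. Adjoin indeterminates
$y_1,\dots,y_R$ to the coefficient field, and redefine
$$
\Phi=\sum_{\gamma:\ \gamma_1\leq R}u^{\ell(\gamma)}\,
y_{\gamma_1}\cdots y_{\gamma_{\ell(\gamma)}}\,\Delta_{m_\gamma}\big|_{q=1},
\qquad
\pi_n=\prod_{j=0}^{n-1}\Big(1+u\sum_{r=1}^Ry_rt^{rj}\Big).
$$
By \eqref{eq:eigen}, $\Phi$ is again the homomorphism $g_n\mapsto\pi_ng_n$, so
\eqref{eq:start} holds with the same proof. From
$t^rX/(t-1)=[r]_tX+X/(t-1)$ we get $t^{rn}g_n=\sum_be_b\big[[r]_tX\big]g_{n-b}$,
and \eqref{eq:rec} becomes
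$$
F_{a+1}=F_a+u\sum_{b\geq0}\ \sum_{r=1}^Ry_r\,t^{ra}\,e_b\big[[r]_tX\big]\,F_{a+b}.
$$
For a partition $\gamma$ with $k$ parts, Proposition \ref{prop:iterate} then
gives
$$
\Delta_{m_\gamma}e_n\Big|_{q=1}
=\sum_{(r_2,\dots,r_{k+1})}\ \sum_s\ e_{b_1}\prod_{i=2}^{k+1}t^{r_ia_i}\,e_{b_i}\big[[r_i]_tX\big],
$$
where the outer sum is over the distinct rearrangements of $\gamma$. By the
addition formula, each $e_b\big[[r]_tX\big]$ has coefficients in $\mathbb N[t]$
in the elementary basis. This recovers the $e$-positivity of
$\Delta_{m_\gamma}e_n|_{q=1}$, which is due to Hicks and Romero \cite{HR}.

\end{document}
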